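\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}

\renewcommand{\phi}{\varphi}
\newcommand{\To}{\Rrightarrow}
\newcommand{\csr}{\textsf{ConStR}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\veto}{\mathrm{veto}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\ov}{\overline}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Conditional Strategic Reasoning:\\ Completeness, Complexity, and the Size of Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

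\begin{abstract}
\noindent
Goranko and Ju's logic \csr\ describes what one coalition can achieve on the assumption that another coalition acts to secure its own goal. We settle its axiomatization and decision problems, for the full language and any finite number of agents. Following Ciardelli's inquisitive neighborhood logic, we work with strict conditionals over neighborhoods, and we exploit their insensitivity to unions to characterize the sets of strategic claims that can hold in a single game form. From this we obtain a finite, strongly complete axiomatization for each number $n$ of agents, the finite model property, and \textsf{PSPACE}-completeness. Our largest axioms contain $O(n2^n)$ modal operators. We prove that order $2^n/n^2$ operators are necessary, so that no fixed finite list of schemata, including the one originally proposed, axiomatizes the logic for all $n$.
\end{abstract}

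\section{Introduction}

In a game form, each agent picks an action, and these picks together fix an outcome. In Figure~\ref{fig:1}, agent 1 picks a row, agent 2 picks a column, and outcomes are labelled with the truth values of $p$ and $q$. Agent 2 cannot guarantee $q$, even if she is told which row was picked. Her prospects improve if she may assume that agent 1 acts so as to guarantee $p$. This leaves the first two rows, and to each of them she has a reply that secures $q$, although no single column works for both.

\begin{figure}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
$p\,q$ & $p\,\ov q$\\\hline
$p\,\ov q$ & $p\,q$\\\hline
$\ov p\,\ov q$ & $p\,\ov q$\\\hline
\end{tabular}
\caption{A game form with two agents.}
\label{fig:1}
\end{figure}

Coalition logic \citep{Pauly} speaks about what a group can guarantee outright. To capture conditional abilities like the one just described, \citet{GJ19,GJ22} introduced the logic \csr. It has three binary modalities, each indexed by two coalitions $A$ and $B$.
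\begin{description}
\item[Cooperation, $\Op^c_{A,B}(\phi,\psi)$:] some action of $A$ that guarantees $\phi$ can be supplemented by $B$ so as to guarantee $\psi$.
\item[Proactive ability, $\Op^\alpha_{A,B}(\phi,\psi)$:] $B$ has one action that guarantees $\psi$ in combination with every action of $A$ that guarantees $\phi$.
\item[Reactive ability, $\Op^\beta_{A,B}(\phi,\psi)$:] every action of $A$ that guarantees $\phi$ can be supplemented by $B$ so as to guarantee $\psi$.
\end{description}

Goranko and Ju proposed axioms for these operators and left completeness open. The closest subsequent work is by \citet{LiJu}, who prove completeness for two fragments of the language with $\Op^c$ alone. That operator is also a special case of the coalitional goal assignments of \citet{GE18} and \citet{EG22}, whose logic is axiomatized and decidable. These results do not cover $\Op^\alpha$ and $\Op^\beta$, which quantify universally over the actions that guarantee something. To build a model for such formulas, one must control what each joint action \emph{fails} to guarantee, for many overlapping coalitions at once. Exact descriptions of the outcome sets of actions have been given for individual agents \citep{C26} and for two-agent games \citep{CJA}. To our knowledge, neither a complete axiomatization nor a proof of decidability has been given for full \csr.

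Our approach comes from the inquisitive neighborhood logic of \citet{C24}. That logic is built on a strict conditional $\phi\To\psi$, which says that every neighborhood supporting $\phi$ supports $\psi$. Ciardelli obtains canonical neighborhoods as the states that respect all conditionals of a theory. He also shows that, when its consequent is a statement rather than a question, the conditional is unaffected by adding unions of neighborhoods. Now $\Op^\beta_{A,\emptyset}$ is exactly this conditional, with the outcome sets of the actions of $A$ as neighborhoods. This suggests giving every joint action the \emph{largest} outcome set that respects the relevant conditionals. We show that this can be done coherently for all coalitions and all three operators, and derive the following results, where $n$ is the number of agents.
\begin{itemize}
\item For each $n$, \csr\ has a strongly complete axiomatization by finitely many schemata, and it has the finite model property (Theorem~\ref{th:complete}).
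\item Satisfiability is \textsf{PSPACE}-complete, whether $n$ is fixed or the agents are listed in the input (Theorem~\ref{th:pspace}).
\item Every axiomatization by sound schematic rules needs a rule with exponentially many modal operators in $n$ (Theorem~\ref{th:width}). In particular, Goranko and Ju's system is not sound and complete for all $n$.
\end{itemize}

Some other ingredients also have a history. Actions that name a goal and carry a number, with the numbers summed to select an outcome, come from \citet{Pauly} and \citet{GvD}. The role of acyclic dependencies between Skolem functions, and the use of modular counting to exclude cycles, are familiar from one-goal strategy logic \citep{MMPV}. Reduction to a one-step problem is standard in coalgebraic logic \citep{SP}. Our lower bound follows the general pattern of \citet{Monk}: we exhibit an impossible structure whose small parts are all possible.

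After fixing notation in Section~\ref{sec:background}, we analyze in Section~\ref{sec:plans} how abilities can be exercised together, and prove a representation theorem in Section~\ref{sec:rep}. Sections~\ref{sec:ax}, \ref{sec:complexity} and~\ref{sec:size} establish the three results above. Section~\ref{sec:further} lists some remaining questions.

\section{Background}
\label{sec:background}

\paragraph{Game forms.}
Fix a set $N=\{1,\dots,n\}$ of agents, $n\ge1$. Its subsets are \emph{coalitions}. A \emph{game form} over a set $\Omega$ consists of a nonempty set of actions for each agent and a map $\out$ from the product of these sets to $\Omega$, not necessarily onto. It is \emph{finite} if the action sets are.

A \emph{joint action} $\sigma_C$ of a coalition $C$ assigns an action to each member of $C$, and a \emph{profile} is a joint action of $N$. We write $\sigma|C$ for restriction, and $\sigma_A\sigma_B$ for the union of joint actions of disjoint coalitions. Let $\Out(\sigma)$ be the set of outcomes of the profiles extending $\sigma$. We say that $\sigma$ \emph{forces} $X\subseteq\Omega$, written $\sigma\Vdash X$, if $\Out(\sigma)\subseteq X$. Forcing persists when a joint action is extended. We write $\ov X$ for $\Omega\setminus X$.

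\begin{definition}[Conditions]
For disjoint coalitions $A,B$ and $X,Y\subseteq\Omega$, the following are \emph{conditions} on a game form over $\Omega$:
\begin{align*}
\Op^c_{A,B}(X,Y)&:\quad \exists\sigma_A\exists\sigma_B\,(\sigma_A\Vdash X\text{ and }\sigma_A\sigma_B\Vdash Y)\\
\Op^\alpha_{A,B}(X,Y)&:\quad \exists\sigma_B\forall\sigma_A\,(\sigma_A\Vdash X\text{ implies }\sigma_A\sigma_B\Vdash Y)\\
\Op^\beta_{A,B}(X,Y)&:\quad \forall\sigma_A\exists\sigma_B\,(\sigma_A\Vdash X\text{ implies }\sigma_A\sigma_B\Vdash Y)
\end{align*}
A \emph{demand} is a condition or the negation of one.
\end{definition}

\paragraph{Syntax and semantics.}
The formulas of \csr\ are generated from atoms by the classical connectives and the binary operators $\Op^x_{A,B}$, for $x\in\{c,\alpha,\beta\}$ and disjoint $A,B$.\footnote{Goranko and Ju allow $A$ and $B$ to overlap, with shared agents acting as $A$ prescribes. Their operator for $A,B$ is thus equivalent to the one for $A,B\setminus A$. Our results apply to that syntax as well, once these equivalences are added to the axioms.} A \emph{literal} is a formula $\Op^x_{A,B}(\phi,\psi)$ or its negation.

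A \emph{model} $M$ consists of a nonempty set $W$ of worlds, a valuation, and a game form $g_w$ over $W$ for each $w\in W$. Writing $|\phi|_M$ for the set of worlds where $\phi$ is true, the modal clause is:
$$M,w\models\Op^x_{A,B}(\phi,\psi)\iff g_w\text{ satisfies }\Op^x_{A,B}(|\phi|_M,|\psi|_M).$$
Consequence is preservation of truth at a world. We use three abbreviations:
$$\phi\To_C\psi:=\Op^\beta_{C,\emptyset}(\phi,\psi)\qquad
\langle C\rangle\phi:=\Op^c_{C,\emptyset}(\phi,\top)\qquad
\Diamond\phi:=\neg(\phi\To_N\bot).$$
The first says that every joint action of $C$ that forces $\phi$ forces $\psi$. It is Ciardelli's conditional for the neighborhoods $\Out(\sigma_C)$. The second is the modality of coalition logic, and the third says that some outcome satisfies $\phi$.

\section{Plans}
\label{sec:plans}

Every demand, positive or negative, attributes an ability to certain agents. For instance, $\neg\Op^c_{A,B}(X,Y)$ says that if $A$ forces $X$, the agents outside $A\cup B$ can react to the actions of $A\cup B$ so as to bring about $\ov Y$. We record such abilities in a common format.

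\begin{definition}[Clauses]
A \emph{clause} consists of a set of \emph{performers}; a set of \emph{reactions} $(i,j)$, read ``$j$ reacts to $i$''; a \emph{guard} $(G,U)$ with $G\subseteq N$ and $U\subseteq\Omega$; and an \emph{effect} $E\subseteq\Omega$. The guard $(\emptyset,\Omega)$ is called \emph{trivial}. Each demand has a \emph{main clause}, given by the following table, where $D=N\setminus(A\cup B)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rllll}
Demand & Performers & Reactions & Guard & Effect\\\hline
$\Op^\beta_{A,B}(X,Y)$ & $B$ & $A\times B$ & $(A,X)$ & $Y$\\
$\Op^\alpha_{A,B}(X,Y)$ & $B$ & $\emptyset$ & $(A,X)$ & $Y$\\
$\neg\Op^c_{A,B}(X,Y)$ & $D$ & $(A\cup B)\times D$ & $(A,X)$ & $\ov Y$\\\hline
$\Op^c_{A,B}(X,Y)$ & $A\cup B$ & $\emptyset$ & trivial & $Y$\\
$\neg\Op^\beta_{A,B}(X,Y)$ & $A\cup D$ & $B\times D$ & trivial & $\ov Y$\\
$\neg\Op^\alpha_{A,B}(X,Y)$ & $A\cup D$ & $B\times(A\cup D)$ & trivial & $\ov Y$
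\end{tabular}
\end{center}
There is one exception: if $A=N$ in one of the first three rows, we make the guard trivial and replace the listed effect $E$ by $\ov X\cup E$. A demand in one of the last three rows also has an \emph{opening clause}, with performers $A$, no reactions, trivial guard, and effect $X$.
\end{definition}

\noindent
Two features will be used repeatedly: a guard coalition $G$ is never $N$, and it never contains a performer of its clause. Clauses of literals are defined by the same table, with formulas in place of sets and connectives in place of set operations.

\begin{lemma}[Witnesses]\label{lem:witness}
Suppose a game form satisfies a demand $d$ with parameters $A,B,X,Y$, whose main clause has guard $(G,U)$ and effect $E$. Then each performer $j$ of that clause has a function $f_j$, giving an action for $j$ in terms of the actions of the agents $j$ reacts to, such that for every profile $\tau$ that obeys all these functions:
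\begin{enumerate}
\item if $\tau|G\Vdash U$, then $\out(\tau)\in E$;
\item if $d$ has an opening clause, then $\tau|A\Vdash X$.
\end{enumerate}
Moreover, if $d$ has an opening clause, some joint action of $A$ forces $X$.
\end{lemma}

\begin{proof}
For the positive demands, take Skolem functions for the existential quantifiers in their definitions. Do the same for the negative ones, written as follows:
\begin{align*}
\neg\Op^c_{A,B}(X,Y)&:\quad\forall\sigma_A\forall\sigma_B\exists\sigma_D\,(\sigma_A\Vdash X\text{ implies }\out(\sigma_A\sigma_B\sigma_D)\in\ov Y)\\
\neg\Op^\beta_{A,B}(X,Y)&:\quad\exists\sigma_A\forall\sigma_B\exists\sigma_D\,(\sigma_A\Vdash X\text{ and }\out(\sigma_A\sigma_B\sigma_D)\in\ov Y)\\
\neg\Op^\alpha_{A,B}(X,Y)&:\quad\forall\sigma_B\exists\sigma_A\exists\sigma_D\,(\sigma_A\Vdash X\text{ and }\out(\sigma_A\sigma_B\sigma_D)\in\ov Y)
\end{align*}
In the exceptional case $A=N$, use that a profile forces $X$ iff its outcome is in $X$. The last claim is immediate, since action sets are nonempty.
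\end{proof}

\noindent
Several abilities can be exercised together, provided that no agent has two tasks and no agents wait for each other in a circle.

\begin{definition}[Plans]
Let $\Lambda$ be an indexed family of demands, or of literals. A \emph{plan} over $\Lambda$ is a pair $p=(\lambda,\prec)$, where $\lambda$ is a partial map from $N$ to $\Lambda$ and $\prec$ is an acyclic relation on $N$.
\begin{itemize}
\item A clause of $d\in\Lambda$ is \emph{active} in $p$ if $\lambda(j)=d$ for all its performers $j$, and $i\prec j$ for all its reactions $(i,j)$.
\item The \emph{support} $\supp(p)$ consists of the agents that are in the domain of $\lambda$ or occur in a pair of $\prec$.
\item The \emph{restriction} $p|C$ is obtained by restricting both $\lambda$ and $\prec$ to $C$.
\end{itemize}
\end{definition}

\noindent
A clause without performers has no reactions, so it is active in every plan. Also, $(p|C)|C'=p|(C\cap C')$. If $\supp(p)\subseteq C$ then $p|C=p$; otherwise $p|C$ has strictly smaller support than $p$.

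\begin{lemma}[Execution]\label{lem:execution}
Suppose a game form satisfies all demands in $\Lambda$, and let $p$ be a plan over $\Lambda$. There is a profile $\sigma$ such that, for every coalition $C$ and every clause active in $p|C$, with guard $(G,U)$ and effect $E$:
$$\sigma|(G\cap C)\Vdash U\quad\text{implies}\quad\sigma|C\Vdash E.$$
\end{lemma}

\begin{proof}
For each demand fix functions as in Lemma~\ref{lem:witness}. If it has an opening clause, also fix a joint action of $A$ that forces $X$. Define $\sigma$ along a linear order extending $\prec$. Suppose $\lambda(j)=d$. If the main clause of $d$ is active in $p$ and $j$ is one of its performers, $j$ obeys $f_j$; the arguments of $f_j$ are already defined. If only the opening clause is active and $j$ is one of its performers, $j$ plays her part of the fixed joint action. All other agents act arbitrarily.

If an opening clause is active in $p|C$, then $A\subseteq C$ and $\sigma|A\Vdash X$, so $\sigma|C\Vdash X$. Now suppose a main clause is active in $p|C$ and $\sigma|(G\cap C)\Vdash U$. Its performers, and the agents they react to, all lie in $C$. So every profile $\tau$ extending $\sigma|C$ obeys its functions. By persistence $\tau|G\Vdash U$, and hence $\out(\tau)\in E$.
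\end{proof}

\section{Union closure and representation}
\label{sec:rep}

Let $\Omega$ be finite and nonempty, and let $\Lambda$ be a finite family of demands over $\Omega$. We now associate neighborhoods with plans, and treat each clause as a strict conditional that these neighborhoods must respect.

\begin{definition}[Closed assignments]
An \emph{assignment} $u$ maps each plan over $\Lambda$ to a subset of $\Omega$. It is \emph{closed} if, whenever a clause with guard $(G,U)$ and effect $E$ is active in a plan $p$,
$$u(p|G)\subseteq U\quad\text{implies}\quad u(p)\subseteq E.$$
It is \emph{inhabited} if all its values are nonempty.
\end{definition}

\noindent
The union-invariance argument of \citet[Section 4]{C24} applies to these implications.

\begin{observation}[Union closure]\label{obs:union}
A pointwise union of closed assignments is closed. Hence there is a greatest closed assignment, and it is inhabited iff some closed assignment is.
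\end{observation}

\begin{proof}
If $\bigcup_t u_t(p|G)\subseteq U$, then each $u_t(p|G)\subseteq U$, so each $u_t(p)\subseteq E$.
\end{proof}

\begin{theorem}[Representation]\label{th:rep}
The following are equivalent:
\begin{enumerate}
\item some game form over $\Omega$ satisfies $\Lambda$;
\item there is an inhabited closed assignment;
\item some finite game form over $\Omega$ satisfies $\Lambda$.
\end{enumerate}
\end{theorem}

\noindent
For the proof we need a finite device by which agents can signal that they react to one another. A \emph{counter} is a map $N^N\to\mathbb Z_{n+1}$. Given counters $c_i$ for some of the agents, say that $j$ \emph{follows} $i\neq j$ if both have counters and
$$c_j(h)=c_i(h)+1\quad\text{for every }h:N\to N\text{ with }h(j)=i.$$

\begin{lemma}[Counters]\label{lem:counters}~
\begin{enumerate}
\item The relation of following is always acyclic.
\item Given counters for $C$, any $j\notin C$ has a counter with which she follows all members of $C$.
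\item Given counters for $C$, the other agents can choose counters so that none of them follows, or is followed by, any agent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $j_1,\dots,j_r$ are distinct and each $j_t$ follows $j_{t+1}$, with indices modulo $r$. Choose $h$ with $h(j_t)=j_{t+1}$ for all $t$. Adding the $r$ equations at $h$ gives $r=0$ in $\mathbb Z_{n+1}$, although $1\le r\le n$.

(2) Put $c_j(h)=c_{h(j)}(h)+1$ whenever $h(j)\in C$.

(3) For $i\ne j$, let $h_{ij}$ send $j$ to $i$ and fix all other agents. Distinct ordered pairs give distinct maps. So we can arrange $c_i(h_{ij})=c_j(h_{ij})$ simultaneously for all pairs in which $i$ or $j$ lies outside $C$. For these pairs, $j$ does not follow $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rep}]
The implication from (3) to (1) is trivial. Assume (1), and for each plan $p$ take a profile $\sigma^p$ from Lemma~\ref{lem:execution}. Put
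$$u(q)=\bigcup\{\Out(\sigma^p|C)\mid p\text{ a plan},\ C\subseteq N,\ p|C=q\}.$$
Taking $p=q$ and $C=N$ shows that $u$ is inhabited. Suppose a clause with guard $(G,U)$ and effect $E$ is active in $q$, and $u(q|G)\subseteq U$. If $p|C=q$, then $p|(G\cap C)=q|G$, so $\sigma^p|(G\cap C)\Vdash U$, and therefore $\sigma^p|C\Vdash E$. Thus $u(q)\subseteq E$, which proves (2).

Now assume (2), with witness $u$, and identify $\Omega$ with a cyclic group. An action is a triple consisting of a \emph{label} from $\Lambda\cup\{\textsf{idle}\}$, a counter, and an element of $\Omega$, called its \emph{vote}. A joint action $\sigma$ determines a plan $p_\sigma$: the map $\lambda$ records the labels other than \textsf{idle}, and $i\prec j$ holds iff $j$ follows $i$. This is a plan by Lemma~\ref{lem:counters}(1), and $p_{\sigma|C}=p_\sigma|C$. The outcome of a profile $\tau$ is the sum of its votes if this sum lies in $u(p_\tau)$, and a fixed element of $u(p_\tau)$ otherwise.

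We first show that
\begin{equation}\label{eq:large}
u(p_\sigma)\subseteq\Out(\sigma)\quad\text{for every joint action $\sigma$ of a coalition }C\ne N.
\end{equation}
Let the agents outside $C$ take the label \textsf{idle} and counters as in Lemma~\ref{lem:counters}(3). The resulting profile has plan $p_\sigma$. Since there is at least one such agent, their votes can be chosen to produce any sum, and so any outcome in $u(p_\sigma)$.

Next, let $\tau$ be a profile, and consider a clause active in $p_\tau$ with guard $(G,U)$ and effect $E$. If $\tau|G\Vdash U$, then $u(p_\tau|G)\subseteq U$ by (\ref{eq:large}), since $G\neq N$. As $u$ is closed, we obtain
\begin{equation}\label{eq:effect}
\tau|G\Vdash U\quad\text{implies}\quad\out(\tau)\in E.
\end{equation}

Finally, take $d\in\Lambda$. In each case below, the agents who choose take the label $d$, and they use Lemma~\ref{lem:counters}(2) when they have to follow others.
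\begin{itemize}
\item For $\Op^\beta$: given $\sigma_A$, the members of $B$ choose, following all of $A$.
\item For $\Op^\alpha$: the members of $B$ choose in advance.
\item For $\neg\Op^c$: given $\sigma_A\sigma_B$, the members of $D$ choose, following all of $A\cup B$.
\item For $\Op^c$: the members of $A\cup B$ choose in advance.
\item For $\neg\Op^\beta$: the members of $A$ choose in advance; given $\sigma_B$, the members of $D$ choose, following all of $B$.
\item For $\neg\Op^\alpha$: given $\sigma_B$, the members of $A\cup D$ choose, following all of $B$.
\end{itemize}
In each case the main clause is active in the plan of every profile extending the actions mentioned, so (\ref{eq:effect}) gives what $d$ requires of the outcome. In the last three cases, the opening clause is active in the plan of every profile extending the action of $A$. By (\ref{eq:effect}) again, that action forces $X$. Thus $d$ is satisfied.
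\end{proof}

\section{Axiomatization}
\label{sec:ax}

Our proof system contains the classical tautologies and has two rules: modus ponens, and the rule (\texttt{CN}) that infers $\phi\To_C\psi$ from $\phi\to\psi$. Four modal schemata concern the conditionals:

\medskip\noindent
\begin{tabular}{ll}
(\texttt{Trans}) & $(\phi\To_C\psi)\land(\psi\To_C\chi)\to(\phi\To_C\chi)$\\
(\texttt{RConj}) & $(\phi\To_C\psi)\land(\phi\To_C\chi)\to(\phi\To_C\psi\land\chi)$\\
(\texttt{Sub}) & $(\phi\To_C\psi)\to(\phi\To_{C'}\psi)$, for $C'\subseteq C$\\
(\texttt{Free}) & $\ell\to(\gamma\To_G\eta)$, if the literal $\ell$ has a clause with no performers,\\
& guard $(G,\gamma)$ and effect $\eta$
\end{tabular}

\medskip\noindent
The principles (\texttt{CN}), (\texttt{Trans}) and (\texttt{RConj}) are those of \citet{C24}.

The last schema says that plans can be executed. Take a plan $p=(\lambda,\prec)$ over literals. For each coalition $C$, take a formula $\theta_C$ and a set $F_C$ of clauses that have at least one performer and are active in $p|C$. Write $(G_\kappa,\gamma_\kappa)$ and $\eta_\kappa$ for the guard and effect of a clause $\kappa$. The axiom is

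\medskip\noindent
\begin{tabular}{ll}
(\texttt{Plan}) & $\bigwedge\Pi\to\Diamond\theta_N$
\end{tabular}

\medskip\noindent
where $\Pi$ consists of:
\begin{itemize}
\item[(a)] the literals in the range of $\lambda$;
\item[(b)] $\theta_{G_\kappa\cap C}\To_{G_\kappa\cap C}\gamma_\kappa$, for each $C$ and each $\kappa\in F_C$;
\item[(c)] $\big(\bigwedge_{C'\subsetneq C}\theta_{C'}\land\bigwedge_{\kappa\in F_C}\eta_\kappa\big)\To_C\theta_C$, for each $C$.
\end{itemize}
One should read $\theta_C$ as something that $C$ guarantees by playing its part of the plan. The premises (b) discharge guards, and the premises (c) collect effects. Since the range of $\lambda$ contains at most $n$ literals, (\texttt{Plan}) amounts to finitely many schemata for each $n$.

We write $\Psi\vdash\phi$ if $\bigwedge\Psi_0\to\phi$ is derivable for some finite $\Psi_0\subseteq\Psi$.

\begin{proposition}[Soundness]
If $\Psi\vdash\phi$, then $\Psi\models\phi$.
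\end{proposition}

\begin{proof}
The rules, (\texttt{Trans}) and (\texttt{RConj}) are immediate. For (\texttt{Sub}), if a joint action of $C'$ forces $\phi$, all its extensions to $C$ force $\phi$, hence $\psi$; so it forces $\psi$ itself. The schema (\texttt{Free}) follows from Lemma~\ref{lem:witness}, since every profile obeys an empty set of functions.

For (\texttt{Plan}), suppose $\Pi$ is true at $w$. By (a), Lemma~\ref{lem:execution} applies to $g_w$ and the range of $\lambda$, and yields a profile $\sigma$. We show by induction on $|C|$ that $\sigma|C$ forces $\theta_C$. Each $\kappa\in F_C$ has a performer in $C\setminus G_\kappa$, so $G_\kappa\cap C\subsetneq C$. By the induction hypothesis and (b), $\sigma|(G_\kappa\cap C)$ forces $\gamma_\kappa$. Hence $\sigma|C$ forces $\eta_\kappa$. By persistence it also forces $\theta_{C'}$ for all $C'\subsetneq C$, so by (c) it forces $\theta_C$. In particular, $\out(\sigma)$ satisfies $\theta_N$.
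\end{proof}

\noindent
For completeness, fix a finite set $\Phi$ of formulas closed under subformulas, and let
$$W=\{\Gamma\cap\Phi\mid\Gamma\text{ is maximal consistent}\}.$$
If $\psi$ is a Boolean combination of members of $\Phi$, then whether $\psi\in\Gamma$ depends only on $\Gamma\cap\Phi$, so $\psi$ determines a set $|\psi|\subseteq W$. For such formulas, $\psi\to\psi'$ is derivable iff $|\psi|\subseteq|\psi'|$. Every $X\subseteq W$ equals $|\chi_X|$ for some such formula $\chi_X$.

Given a maximal consistent $\Gamma$, let $\Lambda_\Gamma$ consist of those literals in $\Gamma$ whose modal formula belongs to $\Phi$. We also view $\Lambda_\Gamma$ as a family of demands over $W$, replacing each argument $\psi$ by $|\psi|$.

\begin{lemma}[Existence]\label{lem:existence}
Some finite game form over $W$ satisfies $\Lambda_\Gamma$.
\end{lemma}

\begin{proof}
For $X,Y\subseteq W$, write $X\To_C Y$ if $(\chi_X\To_C\chi_Y)\in\Gamma$. By (\texttt{CN}) and (\texttt{Trans}), this relation is transitive, contains inclusion, and does not depend on the formulas chosen to represent $X$ and $Y$. Define
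$$\core_C(X)=\bigcap\{Y\mid X\To_C Y\}.$$
Then $\core_C(X)\subseteq X$, and $X\To_C\core_C(X)$ by (\texttt{RConj}). By transitivity, the core respects the conditionals of $C$:
\begin{equation}\label{eq:core}
\text{if }\core_C(X)\subseteq U\text{ and }U\To_C E,\text{ then }\core_C(X)\subseteq E.
\end{equation}

We define an assignment $u$ by recursion on the size of $S=\supp(p)$. Let $F(p)$ consist of the clauses that have a performer, are active in $p$, and have a guard $(G,U)$ with $u(p|G)\subseteq U$. This refers only to earlier values, because a performer lies in $S\setminus G$. Writing $E_\kappa$ for the effect of $\kappa$, and taking empty intersections to be $W$, put
$$u(p)=\core_S\Big(\bigcap_{C\subsetneq S}u(p|C)\ \cap\bigcap_{\kappa\in F(p)}E_\kappa\Big).$$
Note that $u(p)\subseteq u(p|C)$ for every $C$. By Theorem~\ref{th:rep}, it suffices to show that $u$ is closed and inhabited.

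\emph{Closed.} For clauses with performers this holds by definition. Consider a clause without performers, with guard $(G,U)$ and effect $E$, and suppose $u(p|G)\subseteq U$. Let $S'=\supp(p|G)\subseteq G$. By (\texttt{Free}) and (\texttt{Sub}), $U\To_{S'}E$. Since $u(p|G)$ is a value of $\core_{S'}$, (\ref{eq:core}) gives $u(p)\subseteq u(p|G)\subseteq E$.

\emph{Inhabited.} Given $p$, consider the instance of (\texttt{Plan}) with $\theta_C=\chi_{u(p|C)}$ and $F_C=F(p|C)$. The premises (a) are in $\Gamma$, and the premises (b) are derivable by (\texttt{CN}). Consider the premise (c) for $C$. If $\supp(p|C)=C$, it has the form $X\To_C\core_C(X)$, so it is in $\Gamma$. Otherwise $p|C=p|C'$ for some $C'\subsetneq C$, so $\theta_C$ is a conjunct of the antecedent and (\texttt{CN}) applies. Therefore $\Diamond\theta_N\in\Gamma$. If $u(p)$ were empty, $\theta_N\To_N\bot$ would be derivable by (\texttt{CN}), contradicting the consistency of $\Gamma$.
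\end{proof}

\begin{theorem}[Strong completeness and finite models]\label{th:complete}
If $\Psi\models\phi$, then $\Psi\vdash\phi$. Moreover, a satisfiable formula with $r$ subformulas has a model with at most $2^r$ worlds in which all game forms are finite.
\end{theorem}

\begin{proof}
Let $\chi$ be consistent, and let $\Phi$ be its set of subformulas. For each $w\in W$, choose a maximal consistent $\Gamma$ with $\Gamma\cap\Phi=w$, and let $g_w$ be given by Lemma~\ref{lem:existence}. Make an atom true at $w$ iff it belongs to $w$. In the resulting model $M$ we have $|\psi|_M=|\psi|$ for all $\psi\in\Phi$, by induction on $\psi$. The modal step holds because, for each modal formula of $\Phi$, the family $\Lambda_\Gamma$ contains whichever of that formula and its negation is in $\Gamma$. So $\chi$ is true somewhere in $M$. Together with soundness, this proves the second claim, and the first for finite $\Psi$.

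Models can be presented as two-sorted first-order structures, with worlds and actions, an availability relation for each agent, and an outcome function. They form an elementary class, and the truth conditions of formulas are first-order. By compactness, $\Psi\models\phi$ therefore implies $\Psi_0\models\phi$ for some finite $\Psi_0\subseteq\Psi$.
\end{proof}

\section{Complexity}
\label{sec:complexity}

The models just constructed may be exponentially large. However, each value of the greatest closed assignment is an intersection of effects, and so has a short description.

\begin{theorem}[Complexity]\label{th:pspace}
Satisfiability for \csr\ is \textsf{PSPACE}-complete for each fixed $n\ge1$, and also when the agents are listed in the input.
\end{theorem}

\begin{proof}
The operator $\top\To_\emptyset(\cdot)$ is the box of the relation linking a world to its outcomes. This relation is serial, and every serial relation arises in this way, by letting one agent choose the successor. So we can embed the modal logic \textsf{KD}, which is \textsf{PSPACE}-hard like every normal logic between \textsf{K} and \textsf{S4} \citep{Ladner}.

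For the upper bound, we test finite sets $\Psi$ of formulas for satisfiability, by recursion on modal depth. Run through the truth assignments to the atoms and outermost modal subformulas that make $\Psi$ true. Each determines a set $\Lambda$ of literals; if it is empty, accept. Otherwise, let $\Omega$ be the set of satisfiable patterns of truth values for the arguments of these literals. The algorithm does not store $\Omega$. Boolean combinations of the arguments define subsets of $\Omega$, and inclusion between these subsets is entailment.

The truth assignment is realized at a world of some model iff some game form over $\Omega$ satisfies $\Lambda$. In one direction, replace each outcome by its pattern. In the other, take disjoint models realizing the patterns, and add a new world carrying the game form. By Theorem~\ref{th:rep} and Observation~\ref{obs:union}, it remains to test whether the greatest closed assignment is inhabited.

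For a plan $p$, compute a set $\Delta(p)$ of effect formulas as follows. Start with $\Delta=\emptyset$. As long as something new can be added, add the effect of a clause active in $p$, with guard $(G,\gamma)$, if either
\begin{itemize}
\item $p|G\neq p$ and $\Delta(p|G)\models\gamma$, where $\Delta(p|G)$ is computed recursively; or
\item $p|G=p$ and $\Delta\models\gamma$.
\end{itemize}
Let $u(p)\subseteq\Omega$ be the set defined by $\bigwedge\Delta(p)$. The stopping condition says that $u$ is closed. Every closed assignment is pointwise included in $u$, by induction on supports and, within a plan, on the order in which effects are added. So $u$ is the greatest closed assignment. We run through all plans $p$ and check that each $\Delta(p)$ is satisfiable.

These checks, and the entailment tests above, are satisfiability tests of smaller modal depth. At every level, they concern sets of formulas of the forms $\psi$, $\neg\psi$, $\neg\psi\lor\psi'$ and $\neg\psi\lor\neg\psi'$, where $\psi,\psi'$ are $\top$ or subformulas of the input. Such sets have polynomial size, and so do plans. The recursion for $\Delta$ has depth at most $n+1$, since supports shrink. Thus the whole recursion has polynomial depth and uses polynomial space at each level.
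\end{proof}

\section{The size of axioms}
\label{sec:size}

One might hope to derive (\texttt{Plan}) from a few short principles, just as superadditivity for many coalitions follows in coalition logic from the case of two. We now show that this is impossible.

\begin{definition}[Schematic rules]
A \emph{schematic rule} $\phi_1,\dots,\phi_r/\phi_0$, with $r\ge0$, licenses all its uniform substitution instances. It is \emph{sound} if $\phi_0$ is true throughout every model in which $\phi_1,\dots,\phi_r$ are true throughout. Its \emph{width} is the total number of occurrences of modal operators in $\phi_0,\dots,\phi_r$.
\end{definition}

\noindent
Valid axiom schemata, modus ponens, (\texttt{CN}), and the monotonicity rules for the three operators are all sound in this sense. The rules of our system have width $O(n2^n)$.

Take an atom $q_C$ for each nonempty $C\subsetneq N$, writing $q_i$ for $q_{\{i\}}$, and let $\delta_n$ be
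$$\Big(\bigwedge_{i\in N}\langle\{i\}\rangle\neg q_i\ \land\bigwedge_{2\le|C|<n}\big((\bigwedge_{i\in C}\neg q_i)\To_C\neg q_C\big)\Big)\ \to\ \Diamond\bigwedge_{\emptyset\ne C\subsetneq N}\neg q_C.$$
This formula is valid for $n\ge 2$: if each $i$ plays an action forcing $\neg q_i$, each nonempty $C\subsetneq N$ thereby forces $\neg q_C$.

\begin{theorem}[Wide rules are necessary]\label{th:width}
Let $m\ge1$ and $4mn^2<2^n-2$. Then $\delta_n$ is not derivable by sound schematic rules of width at most $m$.
\end{theorem}

\noindent
Fix such $m$ and $n$, and put $k=4m$. We construct game forms in which any $k$ of the conditionals in $\delta_n$ can be enforced, in such a way that any one condition is sensitive to at most four of them.

\paragraph{Veto games.}
Let $\Omega$ have one element $e_C$ for each nonempty $C\subsetneq N$, and write $e_i$ for $e_{\{i\}}$. For a family $K$ of at most $k$ coalitions, let $e[K]=\{e_C\mid C\in K,\ 2\le|C|<n\}$. A \emph{stance} of agent $i$ is either \textsf{pass} or a pair $(L_i,V_i)$ such that
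$$i\in L_i\subseteq N,\qquad V_i\subseteq\Omega\setminus\{e_j\mid j\neq i\},\qquad |V_i|\le k(|L_i|-1)+1.$$
Informally, $i$ vetoes the outcomes in $V_i$ provided that everyone in $L_i$ takes part. The more agents she relies on, the more she may veto. Given a joint stance $s$ of a coalition, we say that:
\begin{itemize}
\item an agent \emph{takes part} if $s$ gives her a stance other than \textsf{pass};
\item $V_i$ is \emph{cast} if all members of $L_i$ take part;
\item $C$ \emph{fires} if every $i\in C$ takes part, with $L_i\subseteq C$ and $e_i\in V_i$.
\end{itemize}
Let $\veto_K(s)$ be the union of the cast sets, together with those $e_C\in e[K]$ for which $C$ fires. This set can only grow when $s$ is extended, and it is unchanged by adding agents who pass. Its size is at most $n(k(n-1)+1)+k\le kn^2<|\Omega|$.

In the game form $g_K$, an action is a stance together with a vote in $\Omega$, again viewed as a cyclic group. The outcome is the sum of the votes unless this is vetoed, in which case it is the first outcome, in a fixed order, that is not vetoed. Every element of $\Omega$ is an outcome of $g_K$. For a joint action $\sigma$ of a coalition other than $N$, with stances $s$, we have
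\begin{equation}\label{eq:veto}
\sigma\Vdash X\iff\ov X\subseteq\veto_K(s),
\end{equation}
because the remaining agents can pass and produce any sum.

The \emph{base} of a condition $\Op^x_{A,B}(X,Y)$ is the family $\{A,\,A\cup B,\,Z,\,Z\cup B\}$, where $Z=\{i\in A\mid e_i\notin X\}$.

\begin{lemma}[Invariance]\label{lem:invariance}
Let $K$ and $K'$ be families of at most $k$ coalitions that include the base of a condition. Then the condition holds in $g_K$ iff it holds in $g_{K'}$.
\end{lemma}

\begin{proof}
Let the condition be $\Op^x_{A,B}(X,Y)$. We first dispose of some boundary cases. If $A=N$, the condition depends only on the range of the outcome map, which is $\Omega$. If $A=\emptyset$, the cases $x=\alpha$ and $x=\beta$ coincide. If $A\ne N=A\cup B$, then $\Op^c_{A,B}(X,Y)$ is equivalent to $\neg\Op^\beta_{A,\emptyset}(X,\ov Y)$, and $\Op^\beta_{A,B}(X,Y)$ to $\neg\Op^c_{A,\emptyset}(X,\ov Y)$; these replacements do not enlarge the base.

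So we may assume that $A\neq N$, and that either $A\cup B\ne N$, or $x=\alpha$ and $A\neq\emptyset$. In both cases the condition can be evaluated on stances, reading forcing as in (\ref{eq:veto}). In the second case this is because the universally quantified votes of $A$ produce every outcome that is not vetoed. By symmetry, it suffices to assume the condition in $g_K$ and prove it in $g_{K'}$.

For a joint stance $s$ of a coalition $S$, and $Q\supseteq S$, define the \emph{widening} $s^Q$ in two steps. First give each passing agent $i$ the stance $(\{i\},\emptyset)$. Then replace each stance $(L,V)$ with $L\subsetneq Q$ by $(Q,V\cup e[K])$. This is legitimate, since the allowance grows by at least $k$ and $e[K]$ contains no $e_j$.

\medskip\noindent\emph{Case $x=c$.}
Let $s_A,s_B$ be witnesses in $g_K$, and put $s_A'=s_A^A$ and $s_B'=s_B^{A\cup B}$. We claim that
$$\veto_K(s_A)\subseteq\veto_{K'}(s'_A)\quad\text{and}\quad\veto_K(s_As_B)\subseteq\veto_{K'}(s_A's_B').$$
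Outcomes that were cast remain cast, since all of $A\cup B$ now takes part. Suppose $e_C\in e[K]$ and $C$ fires. If $C$ is $A$ or $A\cup B$, it still fires, and it belongs to $K'$. If $C\subsetneq A$, its members have been widened and cast $e[K]$ in $s'_A$. Otherwise $C\subsetneq A\cup B$ contains a member of $B$, who has been widened and casts $e[K]$ in $s'_As'_B$. This proves the claim, so $s_A',s_B'$ are witnesses in $g_{K'}$.

\medskip\noindent\emph{Cases $x=\alpha$ and $x=\beta$.}
For every $s_A$ with $\ov X\subseteq\veto_{K'}(s_A)$, we find a joint stance $t_A$ such that
\begin{equation}\label{eq:transfer}
\ov X\subseteq\veto_K(t_A)\quad\text{and}\quad\veto_K(t_As_B)\subseteq\veto_{K'}(s_As_B^{Z\cup B})\ \text{ for all }s_B.
\end{equation}
This suffices. If $s_B$ succeeds against $t_A$ in $g_K$, then $s_B^{Z\cup B}$ succeeds against $s_A$ in $g_{K'}$. Since the widening does not depend on $s_A$, this covers both orders of the quantifiers.

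Let $H$ be the set of agents taking part in $s_A$. An outcome $e_i$ can be vetoed only by $i$. Hence $e_i\in\ov X$ iff $i\in Z$, we have $Z\subseteq H$, and
\begin{equation}\label{eq:fires}
\text{if $H=Z$, then $Z$ fires in $s_A$.}
\end{equation}
Put $T=\ov X\setminus\{e_Z\}$ if $H=Z$ and $|Z|\ge2$, and $T=\ov X$ otherwise. We claim that $|T|\le b$, where $b=|H|\,(k(|H|-1)+1)$.

The sets cast in $s_A$ contain at most $b$ outcomes in total. Any further element of $\ov X$ is some $e_C\in e[K']$ such that $C\subseteq H$ fires in $s_A$. If one such $C$ is a proper subset of $H$, its members have $L_i\subsetneq H$. Then at most $b-k$ outcomes are cast, and the claim follows. Otherwise, the only possible further element is $e_H$. Suppose it is one. If $H=Z$, it has been removed from $T$. If $H\ne Z$, then for $i\in H\setminus Z$ the outcome $e_i$ is cast but lies outside $\ov X$, which compensates for $e_H$. This proves the claim.

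We can therefore define $t_A$ as follows. Agents outside $H$ pass. Each $i\in H$ takes a stance $(H,V_i')$, where the sets $V_i'$ have union $T$: each $e_i$ with $i\in Z$ goes to agent $i$, and the rest of $T$ is distributed within the allowances. If $e_Z$ was removed from $T$, then $Z$ fires in $t_A$ and $e_Z\in e[K]$. Hence $\ov X\subseteq\veto_K(t_A)$.

For the second part of (\ref{eq:transfer}), write $s'=s_As_B^{Z\cup B}$. The outcomes cast by $A$ in $t_As_B$ lie in $T\subseteq\veto_{K'}(s_A)$. Those cast by $B$ remain cast in $s'$, where all of $H\cup B$ takes part. Finally, suppose $e_C\in e[K]$ and $C$ fires in $t_As_B$. Then $C\subseteq Z\cup B$. Moreover, if $C$ meets $A$, then $H\subseteq C\cap A\subseteq Z$, so $C\cap A=H=Z$, and $Z$ fires in $s_A$ by (\ref{eq:fires}). There are three possibilities.
\begin{itemize}
\item If $C\subseteq A$, then $C=Z$, which fires in $s'$ and belongs to $K'$.
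\item If $C=Z\cup B$, then $C$ fires in $s'$ and belongs to $K'$.
\item Otherwise, $C\subsetneq Z\cup B$ contains a member of $B$, who has been widened and casts $e[K]$ in $s'$.
\end{itemize}
In each case $e_C\in\veto_{K'}(s')$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:width}]
We interpret formulas on the set $\Omega\cup\{w_0\}$, where $w_0$ is new. Each $e\in\Omega$ carries a game form whose only outcome is $e$, and formulas are evaluated there as usual. The point $w_0$ carries no game form. Instead, let $X,Y\subseteq\Omega$ be the sets of points of $\Omega$ where $\phi,\psi$ are true. We declare $\Op^x_{A,B}(\phi,\psi)$ true at $w_0$ iff the condition $\Op^x_{A,B}(X,Y)$ holds in $g_K$, where $K$ is its base.

Under any valuation, every instance of a sound rule of width at most $m$ preserves truth throughout this structure. To see this, note that a substitution can be absorbed into the valuation, so it is enough to consider the rule itself. Its modal subformulas determine at most $m$ conditions. Let $K$ be the union of their bases, so that $|K|\le k$. Placing $g_K$ at $w_0$ gives a genuine model. By Lemma~\ref{lem:invariance}, this model agrees with our structure on all subformulas of the rule, at all points. The soundness of the rule now gives the claim. Consequently, every formula derivable by such rules is true at $w_0$.

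Now make $q_C$ true at $e_C$ only. The formula $\langle\{i\}\rangle\neg q_i$ is true at $w_0$, as witnessed by the stance $(\{i\},\{e_i\})$. Let $2\le|C|<n$. If a joint stance of $C$ vetoes $e_i$ for all $i\in C$, then $C$ fires, so $e_C$ is vetoed whenever $C\in K$. Since $C$ belongs to the base of the corresponding conditional in $\delta_n$, that conditional is true at $w_0$. But no point of $\Omega$ falsifies all the atoms $q_C$, so the consequent of $\delta_n$ is false at $w_0$. Hence $\delta_n$ is not derivable.
\end{proof}

\begin{corollary}[No uniform finite axiomatization]
The least width that suffices to axiomatize \csr\ for $n$ agents by sound schematic rules is of order at least $2^n/n^2$ and at most $n2^n$. In particular, no finite list of sound schemata and rules, in which only the coalition indices vary with $N$, is complete for all $n$.
\end{corollary}

\noindent
The system proposed by \citet{GJ22} consists of finitely many schemata with coalition parameters, together with modus ponens and monotonicity rules. Its width is thus bounded independently of $n$. It therefore fails to axiomatize \csr\ for all sufficiently large $n$, and adding finitely many schemata of the same kind cannot repair it.

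\section{Further work}
\label{sec:further}

Theorem~\ref{th:width} says nothing about small numbers of agents; for width four, it applies from eleven agents onwards. For two or three agents, it would be useful to reduce (\texttt{Plan}) to a short list of independent principles. One may also ask whether a richer language, for instance one with names for actions, admits a natural uniform calculus that retains the \textsf{PSPACE} bound.

Theorem~\ref{th:rep} concerns a single game form, and so it is independent of the language in which the goals are stated. This makes it a natural starting point for temporal and fixed-point extensions of \csr.

Finally, our construction depends on the goals being statements. With a question in the consequent, as in the full logic of \citet{C24}, conditionals are no longer preserved under unions, and there need not be a greatest closed assignment. Such goals call for a different method.

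\end{document}
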